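\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\ii}{\mathrm{i}}

\title{Cycles and convergence in the discounted Mitra--Wan forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether an optimally managed forest must settle on the Faustmann rotation when utility is strictly concave and discounted. In the Mitra--Wan model with general timber yields, the answer is no. For every discount factor we construct an S-shaped growth curve and a smooth utility function for which an optimal program is quasi-periodic and approaches no cycle at all. Convergence to the Faustmann rotation also fails on an open set of economies. Patience restores it: for any number of age classes and any yields with a unique age of maximum sustained yield, every optimal program converges to a Faustmann cycle when the discount factor is close to one.
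\end{abstract}

\section{Introduction}

A forest carries a record of its past. A fire or a logging ban changes the area planted in a few years, and the disturbance returns to the timber market each time those trees mature. How optimal management treats such echoes is an old question in resource economics (e.g. Samuelson \cite{Sam}).

The standard framework is due to Mitra and Wan \cite{MW85,MW86}. With linear utility, each stand is cut at the Faustmann age and the echoes last forever. With strictly concave utility and no discounting, optimal programs converge to the normal forest, where all ages up to the cutting age occupy equal areas. With strictly concave utility and discounting, the normal forest is still stationary, but Mitra and Wan \cite{MW85} showed by example that a cycle can be optimal. They did not determine the long-run behavior in this case.

Later contributions have pointed to one candidate: a \emph{Faustmann cycle}, in which stands of possibly unequal size are all cut at the Faustmann age. The model with two age classes is well understood (Wan \cite{Wan}, Salo and Tahvonen \cite{ST02}, Dasgupta and Mitra \cite{DM}). With more classes, Salo and Tahvonen \cite{ST03} find a continuum of optimal Faustmann cycles and study their stability locally and numerically. The closest results to ours are those of Rapaport et al. \cite{RST} and Cominetti and Piazza \cite{CP}, who prove global convergence when trees are worthless before maturity and gain nothing after it. For general yields, Khan and Piazza \cite{KP} treat the undiscounted case.\footnote{Continuous-time versions are studied by Fabbri et al. \cite{FFF} and by Heaps \cite{Heaps}, who obtains convergence when the oldest trees are cut first. Mitra et al. \cite{MRR} prove non-convergence to the stationary state for orchards, where output flows from standing trees.}

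To our knowledge, the discounted problem with many age classes and general yields has remained open. Does every optimal program approach a Faustmann cycle? If not, does it at least approach some cycle? Does patience make a difference? We answer all three questions.

For a patient planner, convergence holds from every initial forest, whatever the shape of the yields. The total area ever cut at a non-Faustmann age is even finite. The proof compares the current timber price with a geometric average of the prices at later rotations. Bare land is worth at least this average, while a downward sloping demand prevents large harvests from coinciding systematically with above-average prices. Together, these two facts limit the use of other cutting ages.

Without a link between patience and technology, the first two questions have a negative answer. Cutting very young trees in a shortage releases a lot of land and causes a glut one rotation later. Cutting very old trees releases little land and prepares a shortage. For every discount factor, we construct an economy where these two responses keep regenerating each other. The resulting program may have a period unrelated to the Faustmann age, or no period at all.

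One case remains open. Mitra and Wan originally took the yields to be concave from the age at which trees become productive. Our convergence results cover such yields, but our counterexample does not belong to that class, since its Faustmann age lies on the convex part of the growth curve. We do not decide whether concave yields give convergence at \emph{all} discount factors.

Section \ref{S:model} sets out the model. Section \ref{S:patient} proves convergence, and Section \ref{S:counter} describes the counterexample. Section \ref{S:ext} shows that it is robust and obtains quasi-periodic programs. Section \ref{S:concl} concludes, and the Appendix contains the proofs.

\section{Model setup}\label{S:model}

One unit of land is divided among ages $a=1,\dots,N$. At date $t$, trees of age $a$ cover an area $x_{a,t}$, of which $h_{a,t}$ is cut and replanted. A \emph{program} from the initial forest $x_0$ satisfies
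\begin{equation}\label{motion}
\begin{gathered}
0\le h_{a,t}\le x_{a,t},\qquad h_{N,t}=x_{N,t},\\
x_{a+1,t+1}=x_{a,t}-h_{a,t}\ \ (a<N),\qquad x_{1,t+1}=n_t\equiv\sum_a h_{a,t}.
\end{gathered}
\end{equation}
A unit area of age $a$ yields $f_a\ge0$ units of timber, with $f\ne0$. The planner maximizes
\[
\sum_{t=0}^\infty\delta^t u(c_t),\qquad c_t=\sum_a f_ah_{a,t},\qquad \delta\in(0,1).
\]
The function $u:[0,\infty)\to\mathbb R$ is continuous, strictly increasing, strictly concave, and $C^1$ on $(0,\infty)$. We allow $u'(0)=\infty$. Optimal programs exist by compactness. By strict concavity, all optimal programs from a given forest have the same consumption path.

The \emph{Faustmann age} $M$ maximizes $f_a/(\delta^{-a}-1)$, and we assume that it is unique. Let
\[
\beta=\delta^M,\qquad v=\frac{f_M}{\delta^{-M}-1},\qquad \theta_a=\frac{f_a}{v(\delta^{-a}-1)}.
\]
Thus $v$ is the value of bare land at a constant unit price, and $\theta_a<1$ for $a\neq M$ is the relative efficiency of rotation $a$.

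\begin{definition}[Faustmann cycle]
A Faustmann cycle is a program $(\tilde x_t)$ in which all cutting takes place at age $M$. A program $(x_t)$ converges to it if $x_t-\tilde x_t\to0$.
\end{definition}

Every Faustmann cycle repeats after $M$ periods. The normal forest $x^*$, with $x^*_a=1/M$ for $a\le M$, is the constant one.

Given timber prices $q_t$ and bare land values $V_t$, the loss from cutting at age $a$ on date $t$ is
\begin{equation}\label{gap}
g_{a,t}=\delta^{-a}V_{t-a}-V_t-f_aq_t .
\end{equation}
We use the familiar price characterization of optimality in the following form.

\begin{proposition}\label{P:prices}
(i) A program is optimal if $q_t=u'(c_t)$ is bounded and there is a bounded sequence $(V_t)_{t\ge-N}$ with $g_{a,t}\ge0$ and $g_{a,t}h_{a,t}=0$ for all $a$ and all $t\ge0$.

(ii) Suppose that a program is optimal and that $q_t=u'(c_t)$ is bounded for $t\ge T$. Let $V$ be the bounded solution of
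\begin{equation}\label{bellman}
V_s=\max_a\ \delta^a(f_aq_{s+a}+V_{s+a}),\qquad s\ge T.
\end{equation}
Then $g_{a,t}h_{a,t}=0$ whenever $t-a\ge T$.
\end{proposition}

\section{Forest with a patient planner}\label{S:patient}

We begin with a test for convergence that applies at any discount factor.

\begin{proposition}\label{P:test}
Suppose that, along an optimal program, $u'(c_t)\in[\underline q,\Gamma\underline q]$ for all large $t$, where $\underline q>0$. Suppose also that
\begin{equation}\label{test}
\theta_a\left[1+(1-\delta^{M-a})(z-1)\right]<1\qquad\text{for all }a\ne M\text{ and }z\in\{1/\Gamma,\Gamma\}.
\end{equation}
Then $\sum_t\sum_{a\ne M}h_{a,t}<\infty$, and the program converges to a Faustmann cycle.
\end{proposition}

Condition \eqref{test} compares the inefficiency of age $a$ with the gain from moving a harvest in time when timber is dear or cheap relative to land. If $u'(0)$ is finite, we can always take $\Gamma=u'(0)/u'(\max_a f_a)$.

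For example, let $f=(0,3,6,7,7.5)$ and $\delta=0.9$. Then $M=3$ and $\theta\approx(0,0.792,1,0.827,0.670)$, and \eqref{test} holds with $\Gamma=3.5$. Hence all optimal programs converge whenever $u'(0)\le3.5\,u'(7.5)$.

As $\delta\to1$, the bracket in \eqref{test} tends to one. A patient planner also keeps consumption eventually away from zero, so that $\Gamma$ stays bounded. This gives our first main result.

\begin{proposition}[\textbf{Global convergence}]\label{P:patient}
Fix $f$ and $u$, and assume that $f_a/a$ has a unique maximizer $M$. There is $\bar\delta<1$ such that, for all $\delta\in(\bar\delta,1)$, the Faustmann age is $M$ and every optimal program, from every initial forest, converges to a Faustmann cycle. Moreover, $\sum_t\sum_{a\ne M}h_{a,t}<\infty$.
\end{proposition}

The limit cannot in general be replaced by the normal forest, because non-constant Faustmann cycles can be optimal \cite{MW85,ST03}. A transitory disturbance can therefore change the long-run sizes of the stands, but not the age at which they are cut.

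\section{Forest with competing rotation ages}\label{S:counter}

The threshold $\bar\delta$ depends on the economy. Our second main result shows that no discount factor guarantees convergence in all economies. Set $f_0=0$, and call $f$ \emph{S-shaped} if it is convex up to some age and concave afterwards.

\begin{proposition}[\textbf{Failure of the Faustmann rotation}]\label{P:cycle}
For every $\delta\in(0,1)$ there are $N$, $f$ and $u$ such that:
\begin{itemize}
\item $f$ is strictly increasing, S-shaped and log-concave, with a unique Faustmann age $M\equiv1\pmod{12}$;
\item $u$ is $C^\infty$ on $(0,\infty)$, with $u'>0$ and $u''<0$;
\item there is an optimal program of least period $12$ that uses six different cutting ages forever.
\end{itemize}
No optimal program from the same initial forest converges to a Faustmann cycle.
\end{proposition}

As in Boldrin and Montrucchio \cite{BM}, we first choose a path and then find primitives that support it. Here the primitives are only a yield curve and a utility function of one variable. The path must therefore meet two requirements. Each cutting age may be used only on the dates where it is most profitable, and consumption must be lower whenever the price is higher.

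\subsection{Prices}

Call $j=t\bmod12$ the \emph{type} of date $t$. A stand planted at $t-M$ \emph{falls due} at $t$. Since $M\equiv1\pmod{12}$, land planted at type $j$ falls due at type $j+1$. A \emph{transfer} with offset $d$ cuts part of the stand due at $t$ on date $t+d$ instead, at age $M+d$. We use two delays, $d_A>d_B>0$, and three advances, $d_1,d_4,d_7<0$.

The timber price at type $j$ will be approximately $1+\varepsilon U^0_j$, where $\varepsilon$ is small and $U^0$ is given in Table \ref{T}. The other rows show the price gain from each offset. The yields are chosen so that offset $d$ has an efficiency cost of about $\varepsilon k_d$, where $k_d$ is the largest entry of its row.

\begin{table}[ht]\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l rrrrrrrrrrrr r}
\toprule
Type $j$&0&1&2&3&4&5&6&7&8&9&10&11&$k_d$\\
\midrule
$U^0_j$&0&10&16&6&7&18&2&11&14&4&9&20&\\
\midrule
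$d_A\equiv9$&$\mathbf4$&$-1$&$\mathbf4$&$-6$&3&$-2$&$4^\dagger$&$-4$&$\mathbf4$&$-2$&2&$-6$&4\\
$d_B\equiv6$&$\mathbf2$&1&$-2$&$-2$&$\mathbf2$&$\mathbf2$&$-2$&$-1$&$2^\dagger$&$\mathbf2$&$-2$&$-2$&2\\
$d_1\equiv10$&9&$\mathbf{10}$&$-16$&4&9&$-12$&5&7&$-12$&7&5&$-16$&10\\
$d_4\equiv7$&11&4&$-12$&3&$\mathbf{13}$&$-18$&8&5&$-8$&3&9&$-18$&13\\
$d_7\equiv4$&7&8&$-14$&5&7&$-14$&7&$\mathbf9$&$-14$&6&7&$-14$&9\\
\bottomrule
\end{tabular}
\caption{The gains $U^0_{j+d}-U^0_j$, with offsets taken modulo 12. Bold entries are the transfers in use. The two ties marked $\dagger$ are broken by the value of replanted land.}\label{T}
\end{table}

The ten transfers in use are
\begin{equation}\label{arcs}
\begin{array}{ll}
0\to9,\quad2\to11,\quad8\to5&\text{with offset }d_A,\\
0\to6,\quad4\to10,\quad5\to11,\quad9\to3&\text{with offset }d_B,\\
1\to11,\quad4\to11,\quad7\to11&\text{with offsets }d_1,\ d_4,\ d_7.
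\end{array}
\end{equation}
As an undirected graph on the types, they form two trees. One is on $\{0,3,6,9\}$, and the other is on the remaining eight types.

\subsection{Harvests}

Let $y_{d,t}$ be the area due at $t$ that is transferred with offset $d$, and let $\alpha_d=f_{M+d}/f_M$. All other land is cut at age $M$. Then
\begin{align}
n_t&=n_{t-M}+\sum_d(y_{d,t-d}-y_{d,t}),\label{land}\\
c_t/f_M&=n_t+\sum_d(\alpha_d-1)y_{d,t-d}.\label{timber}
\end{align}
Equation \eqref{timber} shows how consumption and planting can move apart. Type 11 is the shortage. Young trees are cut there, and the large area replanted returns as a glut at type 0. At type 9, part of the stand due is held back and a small area of very old trees is cut instead, so planting is low. Another late harvest conceals this deficit at type 10, and it reappears as the shortage at type 11.

\section{Extensions}\label{S:ext}

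The construction fixes marginal utility at twelve consumption levels but leaves its slopes free. We use this freedom in two ways.

\subsection{Perturbations of the economy}

The indifference conditions behind the cycle can be maintained by adjusting the harvests, so they do not require exact parameter values.

\begin{proposition}\label{P:robust}
The economy in Proposition \ref{P:cycle} can be chosen so that all nearby $(\delta,f,u)$ have an optimal program of least period $12$ that converges to no Faustmann cycle. Here $u$ varies in the $C^2$ topology on compact subsets of $(0,\infty)$.
\end{proposition}

\subsection{Quasi-periodic harvests}

One might still hope that optimal programs always approach a cycle of some length. This is false as well.

\begin{proposition}[\textbf{No limit cycle}]\label{P:quasi}
Let $\omega/2\pi$ be irrational. The economy in Proposition \ref{P:cycle} can be chosen so that, for all small $\sigma>0$, some initial forest has the optimal consumption path
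\[
c_t=\bar c_j+\sigma\,\mathrm{Re}\left(\hat c_je^{\ii\omega t}\right),\qquad j=t\bmod 12,
\]
where $\bar c_j\in\mathbb R$, $\hat c_j\in\mathbb C$ and $\hat c_0\ne0$. The limit points of $(c_t)$ contain an interval, so no optimal program from this forest is asymptotically periodic.
\end{proposition}

\section{Conclusion}\label{S:concl}

The Faustmann rotation describes the long run of the Mitra--Wan model when the planner is patient enough for the given yields and preferences. It is not a general law of the model. At any discount factor, optimal management can sustain several cutting ages forever and need not approach a cycle. Our examples rely on several nearly efficient rotation ages and on a specially constructed utility function. Whether concave yields alone exclude such behavior at every discount factor remains open.

\appendix
\section*{Appendix A: Proofs of the convergence results}

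\begin{proof}[Proof of Proposition \ref{P:prices}]
(i) Every stand is eventually cut. Multiplying \eqref{gap} by $\delta^th_{a,t}$ and summing therefore gives, for every program from $x_0$,
\begin{equation}\label{account}
\sum_{t\ge0}\delta^tq_tc_t=\sum_a\delta^{-a}V_{-a}x_{a,0}-\sum_{t\ge0}\sum_a\delta^tg_{a,t}h_{a,t}.
\end{equation}
The given program thus maximizes the left-hand side. Optimality follows from $u(\tilde c_t)-u(c_t)\le q_t(\tilde c_t-c_t)$.

(ii) The right-hand side of \eqref{bellman} is a monotone contraction. Hence $V$ is well defined, and $g_{a,t}\ge0$ for $t-a\ge T$. Consider a second program which treats stands planted before $T$ as the given one does, and cuts every later stand at an age attaining \eqref{bellman}. The same summation, applied to stands planted from $T$ on, gives
\[
\sum_{t\ge T}\delta^tq_t(\tilde c_t-c_t)=\sum_{t-a\ge T}\delta^tg_{a,t}h_{a,t}.
\]
Mixtures of the two programs are feasible. By monotone convergence of the difference quotients, the left-hand side is the directional derivative of the objective at an optimum, so it is nonpositive. Every term on the right therefore vanishes.
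\end{proof}

\begin{proof}[Proof of Proposition \ref{P:test}]
Let the price bounds hold from $T$ on, and take $V$ from \eqref{bellman}. Comparison with constant prices gives $V_t/v\in[\underline q,\Gamma\underline q]$. Hence $z_t\equiv vq_t/V_t\in[1/\Gamma,\Gamma]$. Since cutting always at age $M$ is feasible,
\begin{equation}\label{average}
V_t/v\ \ge\ (1-\beta)\sum_{k\ge1}\beta^{k-1}q_{t+kM}.
\end{equation}
Below, sums over $t$ run from $T+N$ to an arbitrary $T'$, and all bounds are independent of $T'$.

The surplus $S_t=u(c_t)-q_tc_t$ is bounded. Concavity gives $S_{t+k}\ge u(c_t)-q_{t+k}c_t$, and therefore\footnote{This is the cyclic monotonicity of demand \cite{Rock}. Averaging it over time shifts is the device behind the multipliers of Zames and Falb \cite{ZF}.}
\[
\sum_tc_t(q_t-q_{t+k})\le\sum_t(S_{t+k}-S_t)\le2k\sup_{t\ge T}|S_t|.
\]
Averaging with the weights in \eqref{average} shows that $\sum_tc_t(q_t-V_t/v)$ is bounded above.

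Next, $\sum_t\sum_ah_{a,t}(V_t-V_{t-a})$ is bounded. Indeed, $\sum_ah_{a,s+a}=n_s=\sum_ah_{a,s}$, so only terms within $N$ dates of the endpoints survive. Add $\delta^{-M}$ times this sum to the previous one, and use Proposition \ref{P:prices}(ii) to substitute for $q_tc_t$. We find that
\[
\sum_t\sum_ah_{a,t}\left[(\delta^{-a}-\delta^{-M})V_{t-a}+(\delta^{-M}-1-f_a/v)V_t\right]
\]
is bounded above. If $h_{a,t}>0$, then $V_{t-a}=V_t[\delta^a+(1-\delta^a)\theta_az_t]$, and the bracket equals
\[
\delta^{-M}(1-\delta^a)V_t\left\{1-\theta_a\left[1+(1-\delta^{M-a})(z_t-1)\right]\right\}.
\]
This is zero for $a=M$. For $a\ne M$, the expression in braces is affine in $z_t$, so \eqref{test} bounds the whole term below by a positive constant. Hence $\sum_t\sum_{a\ne M}h_{a,t}<\infty$.

It follows that $n_{t+M}-n_t=\sum_{a\ne M}(h_{a,t+M}-h_{a,t+a})$ is absolutely summable. Thus $n_t-\tilde n_t\to0$ for an $M$-periodic sequence $\tilde n$. Since
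\[
x_{a,t}=n_{t-a}-\sum_{b<a}h_{b,t-a+b}=\sum_{b\ge a}h_{b,t-a+b},
\]
we have $x_{a,t}-\tilde n_{t-a}\to0$ for $a\le M$ and $x_{a,t}\to0$ for $a>M$. This is convergence to a Faustmann cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:patient}]
For $\delta$ near one, $M$ is the unique Faustmann age. As $\delta\to1$, we have $\theta_a\to(f_a/a)/(f_M/M)<1$ for $a\ne M$. Let $c^*=f_M/M$. It suffices to show that, for $\delta$ near one, every optimal program eventually has $c_t\ge c^*/2$. Proposition \ref{P:test} then applies with $\Gamma=u'(c^*/2)/u'(\max_af_a)$, which does not depend on $\delta$. We use the value-loss argument of neighborhood turnpike theory (McKenzie \cite{McK}).

Let $q^*=u'(c^*)$, $g^*_a=q^*[v(\delta^{-a}-1)-f_a]$, and
\[
D(c)=u(c^*)+q^*(c-c^*)-u(c),\qquad \ell_t=D(c_t)+\sum_ag^*_ah_{a,t}.
\]
Here $g^*_M=0$ and $D(c)>0$ for $c\ne c^*$. For $a\ne M$, the number $g^*_a$ tends to $q^*(ac^*-f_a)>0$. Hence there is $\delta_0<1$ such that, uniformly for $\delta\in[\delta_0,1)$, these numbers are bounded away from zero and $0\le\ell_t\le\bar\ell$.

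Apply \eqref{account} with $q_t=q^*$ and $V_t=vq^*$. It shows that optimal programs are exactly those which minimize $\sum_t\delta^t\ell_t$. The minimum $L(x_0)$ is convex in $x_0$, and $L(x^*)=0$. Any forest can be turned into $x^*$ in $M$ periods: clear everything at date 0, and at each date $1,\dots,M-1$ cut all but $1/M$ of the area of age one. Thus $L\le C\equiv M\bar\ell$. By convexity,
\begin{equation}\label{near}
x\ge(1-\kappa)x^*\quad\Longrightarrow\quad L(x)\le\kappa C,\qquad \kappa\in(0,1).
\end{equation}

Fix $\kappa$ with $\kappa C<D(c^*/2)$. If $\ell_s$ is small, then $c_s$ is near $c^*$ and little land is cut at ages other than $M$, so $n_s$ is near $1/M$. Hence there is $\eta>0$, independent of $\delta\ge\delta_0$, such that $\ell_t,\dots,\ell_{t+M-1}<\eta$ implies $x_{t+M}\ge(1-\kappa)x^*$.

If instead one of these losses is at least $\eta$, then along an optimal program
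\[
L(x_{t+M})\le\delta^{-M}L(x_t)-\eta\le L(x_t)-\eta/2,
\]
provided that $(\delta^{-M}-1)C\le\eta/2$. Together with \eqref{near}, this gives
\[
L(x_{t+M})\le\max\{\kappa C,\ L(x_t)-\eta/2\}\qquad\text{for all }t.
\]
For all large $t$ we conclude that $D(c_t)\le L(x_t)\le\kappa C$, and hence $c_t\ge c^*/2$.
\end{proof}

\section*{Appendix B: Proofs of the non-convergence results}

\begin{proof}[Proof of Proposition \ref{P:cycle}]
All offsets are taken in the residue classes of Table \ref{T}. First fix $d_B$ and $d_A$ with
\[
\delta^{-d_B}>100,\qquad\delta^{-d_A}>3\delta^{-d_B}.
\]
Then fix any sufficiently negative $d_1,d_4,d_7$, as required in Step 3. Finally, take any sufficiently large $M\equiv1\pmod{12}$ and put $\varepsilon=\beta^2$. Limits and $O(\cdot)$ terms refer to $M\to\infty$, with $\delta$ and the offsets fixed.

\medskip
\emph{Step 1: yields.} Let $N_0=M+d_A$ and $\bar\psi=50/(1-\delta)$. For $a\le N_0$, define
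\begin{equation}\label{yields}
f_a=(\delta^{-a}-1)(1-\varepsilon\psi_a),
\end{equation}
where $\psi_M=0$, $\psi_{M+d}=k_d/(1-\delta^{M+d})$ for the five offsets, and $\psi_a=\bar\psi$ otherwise. Extend $f$ up to any $N>N_0$ by making each further increment half of the preceding one.

For $a\le N_0$, the sequence $F_a=\delta^{-a}-1$ differs from $f_a$ by $O(\varepsilon\delta^{-a})$. It satisfies
\[
F_{a+1}-2F_a+F_{a-1}=F_a^2-F_{a-1}F_{a+1}=\delta^{-a}(\delta+\delta^{-1}-2).
\]
Since $\varepsilon\delta^{-N_0}\to0$, the sequence $f$ is increasing, convex and log-concave on $[0,N_0]$. It is increasing and concave on $[N_0-1,N]$, so it has all the stated shape properties.

For $a>N_0$ we have
\[
f_a/F_a\le(2f_{N_0}-f_{N_0-1})/F_{N_0+1}\to\delta(2-\delta)<1.
\]
Thus \eqref{yields} also holds at these ages, with some $\psi_a\ge\bar\psi$. In particular, $M$ is the unique Faustmann age and $v=1$. Note also that $\alpha_d\to\delta^{-d}$.

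\medskip
\emph{Step 2: prices.} Given a bounded sequence $(U_t)_{t\in\mathbb Z}$, put
\begin{equation}\label{prices}
V_{t-M}=1+\varepsilon U_t,\qquad q_t=1+\varepsilon p_t,\qquad p_t=\frac{U_t-\beta U_{t+M}}{1-\beta}.
\end{equation}
Then $g_{M,t}=0$ for all $t$. For any age $a=M+d$,
\begin{equation}\label{G1}
\delta^ag_{a,t}/\varepsilon=U_{t-d}-\delta^aU_{t+M}-(1-\delta^a)p_t+(1-\delta^a)\psi_aq_t .
\end{equation}
For the five offsets, this equals
\begin{equation}\label{G2}
k_dq_t-(U_t-U_{t-d})-\lambda_d(U_t-U_{t+M}),\qquad\lambda_d=\frac{\beta(1-\delta^d)}{1-\beta}.
\end{equation}

Take $U$ of period 12, with $U_0=0$ and $U_{11}=20$, and require \eqref{G2} to vanish on the ten transfers \eqref{arcs}. These are ten linear equations in $U_1,\dots,U_{10}$. They are an $O(\beta)$ perturbation of the equations $U_{j+d}-U_j=k_d$. The latter have the unique solution $U^0$, because the transfers form two trees, containing 0 and 11 respectively. Hence the exact system has a solution $U=U^0+O(\beta)$, and also $p=U^0+O(\beta)$.

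We claim that all other losses at ages $a\ne M$ are strictly positive. If $\psi_a\ge\bar\psi$, then \eqref{G1} is at least $50q_t-42>0$, since $|U_t|,|p_t|\le21$. For the five offsets, Table \ref{T} shows that \eqref{G2} is at least $1-O(\beta)$ on every unused transfer except $6\to3$ and $8\to2$.

For these two, write $G_{j,j'}$ for the value of \eqref{G2} on $j\to j'$, and let $\zeta_j=U^0_j-U^0_{j+1}$. The table gives
\[
(\zeta_2,\zeta_3,\zeta_5,\zeta_6,\zeta_9,\zeta_{11})=(10,-1,16,-9,-5,20).
\]
Since $G$ vanishes on the transfers in use,
\begin{align*}
G_{6,3}&=G_{6,3}+G_{0,6}-G_{0,9}-G_{9,3}\\
&=\lambda_{d_A}(\zeta_9-\zeta_3)+\lambda_{d_B}(\zeta_3-\zeta_6)+O(\beta^2)=8\lambda_{d_B}-4\lambda_{d_A}+O(\beta^2),\\
G_{8,2}&=G_{8,2}+G_{2,11}-G_{8,5}-G_{5,11}\\
&=\lambda_{d_A}(\zeta_5-\zeta_{11})+\lambda_{d_B}(\zeta_{11}-\zeta_2)+O(\beta^2)=10\lambda_{d_B}-4\lambda_{d_A}+O(\beta^2).
\end{align*}
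Both are positive, because $\lambda_{d_A}/\beta$ and $\lambda_{d_B}/\beta$ have limits in $(0.99,1)$. This proves the claim.

\medskip
\emph{Step 3: harvests.} Write $A=\alpha_{d_A}$ and $B=\alpha_{d_B}$, so that $B>100$ and $A>3B$. We seek a 12-periodic solution of \eqref{land}--\eqref{timber} with $n_t=\bar n+\nu_j$ and $c_t/f_M=\bar n+\gamma_j$ at type $j$. Let $Y_{j,j'}$ denote the size of transfer $j\to j'$.

Take $\gamma_0,\dots,\gamma_{10}$ as given. Types $0,1,2,4,7,8$ receive no transfer, so $\nu_j=\gamma_j$ there. The equations at types $1,\dots,10$ are solved, uniquely, by
\begin{equation}\label{flows}
\begin{aligned}
Y_{1,11}&=\gamma_0-\gamma_1,& Y_{2,11}&=\gamma_1-\gamma_2,\\
Y_{8,5}&=\gamma_7-\gamma_8,& Y_{5,11}&=\gamma_4-\gamma_5+AY_{8,5},\\
Y_{9,3}&=(\gamma_3-\gamma_2)/B,& Y_{0,9}&=(\gamma_9-\gamma_8+Y_{9,3})/A,\\
Y_{4,10}&=(\gamma_{10}-\gamma_8+Y_{9,3}-Y_{0,9})/B,\quad& Y_{4,11}&=\gamma_2-\gamma_4+Y_{9,3}-Y_{4,10},\\
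Y_{0,6}&=(\gamma_6-\nu_5)/B,& Y_{7,11}&=\nu_5-\gamma_7+Y_{0,6},
\end{aligned}
\end{equation}
where $\nu_5=\gamma_5-(A-1)Y_{8,5}$, and $\nu_3,\nu_6,\nu_9,\nu_{10}$ are given by \eqref{timber}. The equations at type 11 then determine $\nu_{11}$ and
\[
\gamma_{11}=\nu_{10}+AY_{2,11}+BY_{5,11}+\sum_{j\in\{1,4,7\}}\alpha_{d_j}Y_{j,11}.
\]
Equation \eqref{land} at type 0 follows by summing it over the other eleven types.

Now choose
\[
(\gamma_0,\gamma_6,\gamma_9,\gamma_3)=(4B,3B,2B,B),\qquad\gamma_j=-\eta U^0_j\quad\text{for }j\in\{1,2,4,5,7,8,10\}.
\]
Then $Y_{2,11}=6\eta$, $Y_{8,5}=3\eta$ and $Y_{5,11}=(11+3A)\eta$ are positive for $\eta>0$. Put $r=(2B+1)/A\in(0,1)$. At $\eta=0$, the other seven transfers are
\begin{gather*}
Y_{1,11}=4B,\qquad Y_{9,3}=1,\qquad Y_{0,9}=r,\qquad Y_{0,6}=Y_{7,11}=3,\\
Y_{4,10}=(1-r)/B,\qquad Y_{4,11}=1-(1-r)/B,
\end{gather*}
and all are positive. If also $\alpha_{d_1}=\alpha_{d_4}=\alpha_{d_7}=0$, then $\gamma_{11}=-(1-r)(1-1/B)<0$.

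By continuity, we can fix $\eta>0$ so that, for sufficiently negative $d_1,d_4,d_7$ and large $M$, all ten transfers are positive and
\begin{equation}\label{order}
\gamma_0>\gamma_6>\gamma_9>\gamma_3>\gamma_4>\gamma_{10}>\gamma_1>\gamma_7>\gamma_8>\gamma_2>\gamma_5>\gamma_{11}.
\end{equation}

Take $\bar n$ so large that $h_{M,t}=n_{t-M}-\sum_dy_{d,t}$ is always positive. Set $h_{M+d,t}=y_{d,t-d}$ for the five offsets, let all other harvests be zero, and define $x_{a,t}=\sum_{b\ge a}h_{b,t-a+b}$. Then \eqref{motion} holds, so the total area is a constant $K$. Dividing all areas by $K$ gives a program with consumption $\bar c_j=f_M(\bar n+\gamma_j)/K$ at type $j$.

\medskip
\emph{Step 4: utility.} The order in \eqref{order} is exactly opposite to that of $U^0$, and hence to that of the prices. We can therefore choose a positive $C^\infty$ function $u'$ on $[0,\infty)$, with negative derivative, such that $u'(\bar c_j)=q_j$ for every $j$. We may take it affine near each $\bar c_j$, with any prescribed negative slopes. By Step 2 and Proposition \ref{P:prices}(i), the program is optimal.

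Every optimal program from the same forest has this consumption path. Since $M\equiv1\pmod{12}$ and the $\bar c_j$ are distinct, $|c_{t+M}-c_t|$ is bounded away from zero. Consumption is a linear function of $(x_t,x_{t+1})$, so this excludes convergence to a Faustmann cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:robust}]
For nearby primitives, treat the ten periodic transfers $Y$ as unknowns. Equations \eqref{land}--\eqref{timber} and unit total area determine the twelve consumptions as affine functions of $Y$. Put $q_t=u'(c_t)$ and $V_t=f_M\sum_{k\ge1}\beta^kq_{t+kM}$, so that $g_{M,t}=0$. We must solve the ten equations $\delta^ag_{a,t}=0$ on the transfers \eqref{arcs}. At the original economy, their Jacobian in $Y$ is
\[
J=P\,\mathrm{diag}\big(u''(\bar c_0),\dots,u''(\bar c_{11})\big)\,Q,
\]
where $P$ is their derivative in the prices and $Q=\partial c/\partial Y$.

Delete types 0 and 11 from the columns of $P$ and the rows of $Q$. The remaining part of $P$ is nonsingular, since it is an $O(\beta)$ perturbation of the tree system in Step 2.

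The remaining part of $Q$ is also nonsingular. By \eqref{flows}, a variation that leaves consumption at types $1,\dots,10$ unchanged can alter no transfer except $Y_{1,11}$. If this changes by $e$, the harvest at age $M$ changes by $e$ at type 0 and nowhere else. Total area is the time average of $\sum_aah_{a,t}$, so it changes by $(2M+d_1)e/12$. Hence $e=0$.

Thus $J$ would be nonsingular if $u''(\bar c_0)$ and $u''(\bar c_{11})$ were zero. It remains so when we choose them negative and sufficiently close to zero in Step 4. The implicit function theorem now gives a solution for all nearby primitives. The positive harvests, the positive losses, the distinct consumption levels and the uniqueness of $M$ all persist. Proposition \ref{P:prices}(i) and the last paragraph of Step 4 complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:quasi}]
Write $E(k)=e^{-\ii\omega k}$. Along any infinite arithmetic progression, these numbers are dense in the unit circle. Having fixed $d_A$ and $d_B$, choose $\mu$ with $\mu^3E(d_A)=-1$. Choose sufficiently negative $d_1,d_4,d_7$ in their residue classes so that
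\[
|\mu^2E(d_1)-\ii|,\qquad|\mu^2E(d_B+d_7)+\ii|,\qquad|\mu^2E(d_A+d_B+d_4)-1|
\]
are all below $0.01$. Let $M\to\infty$ with $M\equiv1\pmod{12}$ and $E(M)\to\mu$.

We perturb the periodic solution of Steps 2 and 3, before division by $K$. To each variable at a date $t$ of type $j$ we add a term $\sigma\,\mathrm{Re}(\hat X_je^{\ii\omega t})$, dating transfers by their due date. Equations \eqref{land}, \eqref{timber}, \eqref{prices} and the ten zero-loss conditions are linear, so they become linear equations in the complex amplitudes.

In Step 4, choose $u''(\bar c_j)=-\varepsilon K/(f_Ms_j)$, where
\[
s_0=1,\quad s_3=B\xi_3,\quad s_6=B\xi_6,\quad s_{11}=1/\beta,\quad s_j=\beta\ \text{ otherwise},
\]
and $\xi=(\xi_3,\xi_6)\in[\frac12,\frac32]^2$ is still free. For small $\sigma$, the conditions $q_t=u'(c_t)$ become $\hat\gamma_j=-s_j\hat p_j$.

Set $\hat U_0=-1$. As in Step 2, the zero-loss conditions are an $O(\beta)$ perturbation of the tree equations $\hat U_{j+d}=E(d)\hat U_j$. They determine all price amplitudes, and hence $\hat\gamma_0,\dots,\hat\gamma_{10}$, as affine functions of $\hat U_{11}$. The substitutions in \eqref{flows}, with phase factors inserted, then determine $\hat Y$, $\hat\nu$ and $\hat\gamma_{11}$. All coefficients are bounded uniformly in $M$ and $\xi$. The condition $\hat p_{11}=-\beta\hat\gamma_{11}$ therefore has a unique solution $\hat U_{11}=O(\beta)$, which is continuous in $\xi$.

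Only \eqref{land} at type 0 remains, and it no longer follows by summation. It reads $\Phi(\xi)=0$, where
\[
\Phi=\hat\nu_0+\hat Y_{0,9}+\hat Y_{0,6}-E(M)\hat\nu_{11}.
\]
Up to $O(\beta)$, we have $\hat\gamma_0=1$, $\hat\gamma_6=B\xi_6E(d_B)$ and $\hat\gamma_3=B\xi_3E(d_A+d_B)$, while the other $\hat\gamma_j$ with $j\le10$ vanish. To the same order, $\hat Y_{2,11}=\hat Y_{8,5}=\hat Y_{5,11}=0$ and
\begin{gather*}
\hat Y_{1,11}=E(M),\qquad\hat Y_{0,6}=\xi_6,\qquad\hat Y_{7,11}=\xi_6E(M+d_B),\\
\hat Y_{9,3}=\xi_3E(d_A),\qquad\hat Y_{0,9}=\frac{\xi_3}A,\qquad\hat Y_{4,10}=\frac{\xi_3}B\Big(1-\frac1A\Big)E(M+d_A-d_B),\\
\hat Y_{4,11}=\xi_3E(M+d_A+d_B)-\hat Y_{4,10},\\
\hat\nu_{10}=-\xi_3\Big(1-\frac1A\Big)\Big(1-\frac1B\Big)E(M+d_A),\qquad
\hat\nu_{11}=E(M)\hat\nu_{10}+\sum_{j\in\{1,4,7\}}E(d_j)\hat Y_{j,11}.
\end{gather*}
Consequently,
\begin{align*}
\Phi={}&1-E(2M+d_1)+\xi_6\left[1-E(2M+d_B+d_7)\right]\\
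&+\xi_3\left[E(3M+d_A)-E(2M+d_A+d_B+d_4)+R\right]+O(\beta),
\end{align*}
with $|R|\le2/A+2/B<0.04$. For large $M$, our choice of phases puts $\Phi$ uniformly within $1/4$ of
\[
\Phi_0(\xi)=(1-\ii)+(1+\ii)\xi_6-2\xi_3 .
\]
The map $\Phi_0:\mathbb R^2\to\mathbb C$ is an affine bijection. It vanishes at $(1,1)$ and has modulus at least $1/2$ on the boundary of the square. By homotopy invariance of the degree, $\Phi$ has a zero in the square. We fix $\xi$ at this zero.

For small $\sigma$, the harvests in use and the losses on unused options remain positive, and consumption stays in the intervals where $u'$ is affine. Total area is constant in time and its perturbation has time average zero, so it still equals $K$. After division by $K$, Proposition \ref{P:prices}(i) shows that the perturbed program is optimal.

Finally, $\hat\gamma_0=1+O(\beta)\ne0$, and $12\omega/2\pi$ is irrational. Consumption at dates of type 0 is therefore dense in a nondegenerate interval.
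\end{proof}

\end{document}
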